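# Minimum-Cost Submodular Cover with a Linear Number of Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study minimum-cost submodular cover on $n$ elements with arbitrary nonnegative costs. The greedy algorithm has ratio $1+\ln\Delta$, where $\Delta$ is the largest value of a single element, and its threshold variants use a logarithmic number of value queries per element. We give a randomized algorithm with expected ratio $(1+\varepsilon)(1+\ln\Delta)$ that makes $O(n/\varepsilon^2)$ queries in expectation, regardless of $\Delta$ and of the costs. With the same query bound, a $1-\eta$ fraction of a real-valued function can be covered at expected ratio $(1+\varepsilon)(1+\ln(1/\eta))$, for every $\eta$. We also prove that $\Omega(n/\log\log\Delta)$ queries are necessary, so the linear dependence on $n$ is optimal.

## 1 Introduction

**Table 1.** Algorithms for submodular cover. In the second row, each element is scanned only at the thresholds relevant to its cost. The fourth row is for constant success probability. Our bounds hold in expectation.

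| Reference | Costs | Coverage | Ratio | Queries |
|---|---|---|---|---|
| Greedy [18] | any | full | $1+\ln\Delta$ | $O(n^2)$ |
| Decreasing thresholds [1, 17] | any | full | $(1+\varepsilon)(1+\ln\Delta)$ | $O(\frac n\varepsilon\log(2\Delta))$ |
| Threshold greedy [3] | unit | $1-\eta$ | $1+\ln\frac2\eta$ | $O(\frac n\eta\log\frac n\eta)$ |
| Stochastic greedy [3] | unit | $1-\eta$ | $(1+\varepsilon)\lceil\ln\frac3\eta\rceil$ | $O(n\log^2\frac3\eta\,\log(2\,\mathrm{OPT}))$ |
| **Theorem 1** | any | full | $(1+\varepsilon)(1+\ln\Delta)$ | $O(n/\varepsilon^2)$ |
| **Theorem 2** | any | $1-\eta$ | $(1+\varepsilon)(1+\ln\frac1\eta)$ | $O(n/\varepsilon^2)$ |

Let $N$ be a set of $n$ elements, and let $f:2^N\to\mathbb R_{\ge0}$ satisfy $f(\emptyset)=0$. Write $f(X\mid S)=f(S\cup X)-f(S)$. We assume that $f$ is *monotone* and *submodular*: $f(e\mid S)\ge f(e\mid T)\ge0$ whenever $S\subseteq T$. The function is accessed through a value oracle.

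Each element has a known cost $c(e)\ge0$, and $c(S)=\sum_{e\in S}c(e)$. Put $F=f(N)$ and $\Delta=\max_e f(\{e\})$. A *cover* is a set $S$ with $f(S)=F$. The *minimum-cost submodular cover* problem asks for a cover of least cost, which we denote by $\mathrm{OPT}$. A smaller target $\tau$ is handled by replacing $f$ with $\min\{f,\tau\}$. The problem contains weighted set cover and is a standard model for sensor placement and data summarization.

For integer-valued $f$, Wolsey [18] proved that the greedy algorithm has ratio at most $1+\ln\Delta$. The leading term cannot be improved in polynomial time under standard assumptions [4, 6]. Greedy can be accelerated by accepting every element whose marginal value per unit cost exceeds a falling threshold. However, the threshold must fall by a factor of $\Delta$, and each element is queried again at every stage. In submodular *maximization*, linearly many queries give a nearly optimal ratio [9, 10, 12]. To our knowledge, the corresponding question for minimum-cost cover has been open.

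**Contributions.** We show that a constant number of queries per element suffices on average, for arbitrary costs.

- The algorithm LinearCover (Section 2) always returns a cover and nearly matches the greedy ratio.

  **Theorem 1.** *Let $0<\varepsilon\le1/5$ and let $f$ be integer-valued. There is a randomized polynomial-time algorithm that returns a cover of expected cost at most $(1+\varepsilon)(1+\ln\Delta)\,\mathrm{OPT}$ and makes $O(n/\varepsilon^2)$ queries in expectation.*

- The algorithm PartialCover (Section 3) handles real-valued functions. Its query bound does not depend on the fraction left uncovered.

  **Theorem 2.** *Let $0<\varepsilon\le1/5$ and $0<\eta<1$. There is a randomized polynomial-time algorithm that returns a set $S$ with $f(S)\ge(1-\eta)F$ and $\mathbb E\,c(S)\le(1+\varepsilon)(1+\ln(1/\eta))\,\mathrm{OPT}$, and makes $O(n/\varepsilon^2)$ queries in expectation.*

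- A lower bound (Section 2.3) shows that the query bound of Theorem 1 is optimal for large constant $\Delta$. For larger $\Delta$, it is optimal up to a factor $O(\log\log\Delta)$.

  **Theorem 3.** *Let $\Delta=2^d$ for an integer $60\le d\le n^{1/3}$. Consider the integer-valued, unit-cost instances with these parameters. Any randomized algorithm that returns a cover of expected cost at most $1.4\ln\Delta\cdot\mathrm{OPT}$ on all of them makes $\Omega(n/\log\log\Delta)$ queries in expectation on one of them.*

### 1.1 Related Work

**Fast algorithms for cover.** Soma and Yoshida [17] applied the decreasing thresholds of Badanidiyuru and Vondrák [1] to cover problems. Chen and Crawford [3] gave the two partial-cover algorithms in Table 1, and Iyer and Bilmes [7] convert maximization algorithms into cover algorithms. These works are the closest to ours. Cover has also been studied in distributed [13], streaming [14] and parallel [5] models.

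**Linear-query maximization.** Querying a random sample in place of the whole ground set is the idea of stochastic greedy [12]. Kuhnle [9] treats a block of $b$ elements as one element, which saves a factor $b$ in queries and loses a factor $b$ in the ratio. He also uses a coarse estimate of the optimum to shorten the range of thresholds. We use block queries throughout, and the second idea in Section 3. Our comparison of two random sets, in which small contributions cancel, is similar in spirit to CountSketch [2].

**Lower bounds.** Li et al. [10] and Peng and Rubinstein [15] derive query lower bounds for maximization from communication complexity. Theorem 3 follows that approach.

## 2 The LinearCover Algorithm

The algorithm lowers a threshold $\theta$ in small steps. It buys a set only if the gain in $f$ is at least $\theta$ times the cost. A purchase that gains $x$ at threshold $\theta$ has *charge* $x/\theta$, so every purchase costs at most its charge. As in the analysis of greedy, the total charge is governed by the ratios $r(o)=f(o\mid S)/(\theta c(o))$ of the optimal elements $o$.

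Threshold greedy keeps these ratios close to or below 1 by repeated scans. We instead let them grow, and arrange that an element of ratio $r>1$ is bought with probability roughly proportional to $r/n$ in each step. An element is bought only once, so the total harm it can do is bounded.

An element of ratio $r$ can be detected by querying a block that costs $r$ times as much as the element. Doing this separately for each dyadic scale of $r$ would take a superlinear number of queries. We therefore query many blocks together and compare their union with an independent copy. The number of blocks depends on both the scale and the cost of the element sought, which makes the query counts summable over the scales for every cost function.

**Preprocessing.** Put $\delta=\varepsilon/20$ and $\kappa=1/33$, and assume $F>0$. Let $H=1+\ln\Delta$ in this section and $H=1+\ln(1/\eta)$ in Section 3.

If $\delta<1/n$, run greedy, which makes $O(n^2)=O(n/\varepsilon)$ queries and has ratio at most $H$. For full cover this is Wolsey's theorem. For partial cover, greedy pays at most $\ln(1/\eta)\,\mathrm{OPT}$ before its last element and at most $\mathrm{OPT}$ for that element. From now on, $\delta\ge1/n$.

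Sort the elements by increasing cost. Let $N_0$ be the shortest prefix that is a cover, and let $\gamma$ be the cost of its last element. Then
$$\gamma\le\mathrm{OPT}\le c(N_0)\le n\gamma .$$
If $\gamma=0$ or $H\ge n$, return $N_0$. Otherwise put
$$S_0=\{e: c(e)\le\delta\gamma/n\},\qquad N'=\{e:\delta\gamma/n<c(e)\le n\gamma\}.$$
All this takes $O(n)$ queries. We have $c(S_0)\le\delta\,\mathrm{OPT}$, and the costs in $N'$ differ by a factor of at most $n^3$. Fix $O\subseteq N'$ with $f(S_0\cup O)=F$ and $c(O)\le\mathrm{OPT}$. The algorithm starts from $S_0$.

### 2.1 The Probe Procedure

Probe receives a solution $S\supseteq S_0$ with $f(S)<F$, a threshold $\theta$, a pool $P\subseteq N'\setminus S$, and a number $\nu\ge\max\{|P|,H\}$. With $S$ fixed at its value at the start of the call, write
$$u(X\mid Y)=f(X\mid S\cup Y)/\theta,\qquad u(X)=u(X\mid\emptyset),\qquad U=u(N).$$

For an integer $\ell\ge0$, let $\beta_\ell=2^{-\ell}U$. For $e\in P$ with $4c(e)\le\beta_\ell$, let $g(e,\ell)$ be the largest $g\in\{1,2,4,\dots\}$ such that
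$$g^5\le\min\{2^\ell,\ \beta_\ell/(4c(e))\}.$$
A pair $(\ell,g)$ is a *type* if the set $Q=\{e: g(e,\ell)=g\}$ is nonempty. For a given type, put
$$\beta=\beta_\ell,\qquad m=g^3,\qquad\sigma=\beta/g^2 .$$
These definitions give
$$m\sigma=g\beta\qquad\text{and}\qquad c(e)\le\frac{\sigma}{4m}\quad(e\in Q).\tag{1}$$

A *sample* of this type contains each $e\in Q$ independently with probability
$$\pi_e=\min\Big\{1,\ \frac{\delta\sigma}{|Q|\,c(e)}\Big\},$$
so its expected cost is at most $\delta\sigma$. A *block* is obtained by drawing a sample and replacing it by $\emptyset$ if its cost exceeds $\sigma/2$. Finally, $Z$ denotes the union, over all types, of $2m$ independent samples of each type.

> **Algorithm 1: Probe$(S,\theta,P,\nu)$.** Perform at most one of the following tests, chosen at random.
>
> 1. **Single** (probability $\kappa/\nu$ for each $e\in P$). If $u(e)\ge c(e)$, buy $e$.
> 2. **Union** (probability $\kappa$). Draw $Z$. If $u(Z)\ge c(Z)$, buy $Z$.
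> 3. **Compare** (probability $\kappa|Q|/(g\nu)$ for each type). Draw independent blocks $X_1,\dots,X_m$ and $Y_1,\dots,Y_{m-1}$, with unions $X$ and $Y$. If $u(X)-u(Y)\ge\beta$, perform the following *follow-up*, which counts as one purchase.
>    - For $i=1,\dots,m$, buy $X_i$ if its marginal value to the current solution is at least $\sigma\theta$.
>    - If some block was bought, also buy $\min\{m,|Q|\}$ arbitrary elements of $Q$.

If $|Q|\le4\delta m$, then (1) gives $\pi_e=1$ for all $e\in Q$, and no sampling is needed. Otherwise $m<n/(4\delta)$. Thus Probe runs in polynomial time.

**Lemma 1.** *The probabilities in Probe sum to at most 1, and every purchase costs at most its charge. Any sequence of at most $T$ calls on a growing solution makes $O(T+n/\delta)$ queries in expectation.*

*Proof.* Fix $e\in P$ and let $i=\lfloor\log_2(U/(4c(e)))\rfloor$. The value $g(e,\ell)$ is defined for $0\le\ell\le i$ and exceeds $\frac12 2^{\min\{\ell,i-\ell\}/5}$. Hence
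$$\sum_\ell\frac1{g(e,\ell)}\le\frac4{1-2^{-1/5}}<31 .$$
The Compare tests therefore have total probability at most $31\kappa$, and the other tests at most $2\kappa$.

The claim about charges is immediate for Single and Union. A follow-up that buys $j\ge1$ blocks has charge at least $j\sigma$. By (1), it costs at most $j\sigma/2+\sigma/4$.

A call makes $O(1)$ queries, plus $m$ if there is a follow-up. Follow-ups with $m=1$ contribute $O(T)$ in total, so assume $g\ge2$.

First consider a follow-up that buys a block. We must have $|Q|>4\delta m$, since otherwise all blocks coincide and $X=Y$. The call therefore adds at least $4\delta m$ new elements to the solution. All such follow-ups together make at most $n/(4\delta)$ queries.

Next consider a follow-up that buys nothing, so that $u(X_i)<\sigma$ for all $i$. Define
$$\psi(W_1,\dots,W_{m-1})=u\Big(\bigcup_{i:\,u(W_i)<\sigma}W_i\Big).$$
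By monotonicity and submodularity, changing one argument changes $\psi$ by at most $\sigma$. Also $u(X)\le\psi(X_1,\dots,X_{m-1})+\sigma$ and $u(Y)\ge\psi(Y_1,\dots,Y_{m-1})$. Since $\sigma\le\beta/4$, it follows that
$$\psi(X_1,\dots,X_{m-1})-\psi(Y_1,\dots,Y_{m-1})\ge3\beta/4 .$$

The left side, as a function of the random blocks, has mean zero. McDiarmid's inequality [11] states that a function of $k$ independent variables with differences bounded by $\sigma$ exceeds its mean by $x$ with probability at most $\exp(-2x^2/(k\sigma^2))$. So this kind of follow-up has probability at most
$$\exp\Big(-\frac{9\beta^2}{16m\sigma^2}\Big)\le e^{-g/2}.$$
It contributes at most $g^3e^{-g/2}<11$ expected queries to the call. ∎

Next we bound from below the probability $q_o$ that the call buys a given element $o\in P$. Other sampled elements may mask $o$, so the bound uses the marginal value of $o$ with respect to $Z$.

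**Lemma 2.** *For every $o\in P$,*
$$\mathbb E\,u(o\mid Z)\le c(o)+\frac{8\nu}{\kappa\delta}\,c(o)\,q_o .$$

*Proof.* Write $\mu=u(o\mid Z)$, so $0\le\mu\le U$. Fix $\ell$ with $\beta_\ell\ge4c(o)$, and condition on the choice of the Compare test of type $(\ell,g(o,\ell))$. Let $X_{-i}=\bigcup_{j\ne i}X_j$, and let $E_i$ be the event that
$$o\in X_i,\qquad u(o\mid X_{-i}\cup Y)\ge\beta,\qquad u(X_{-i})\ge u(Y).$$

On $E_i$ we have $u(X)\ge u(X_{-i})+u(o\mid X_{-i})\ge u(Y)+\beta$, so the follow-up takes place. When it reaches $X_i$, the solution is contained in $S\cup X_{-i}$. The marginal value of $X_i$ is then at least $\beta\theta\ge\sigma\theta$, and $o$ is bought. The events $E_i$ are disjoint, because $E_i$ implies $o\in X_i\setminus X_{-i}$.

We now estimate $\Pr[E_i]$.

- By Markov's inequality, the elements of a sample other than $o$ cost more than $\sigma/4$ with probability at most $4\delta\le1/2$. Since $c(o)\le\sigma/4$, we get $\Pr[o\in X_i]\ge\pi_o/2$. This event is independent of the other two conditions.
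- The set $X_{-i}\cup Y$ can be coupled to lie inside $Z$. So the second condition has probability at least $\Pr[\mu\ge\beta]$.
- Exchanging $X_{-i}$ and $Y$ preserves their joint distribution and the second condition. Given that condition, the third therefore has probability at least $1/2$.

Thus $\Pr[E_i]\ge\frac{\pi_o}4\Pr[\mu\ge\beta]$. Now remove the conditioning. If $\pi_o<1$, then by (1) the probability that this test is chosen and buys $o$ is at least
$$\frac{\kappa|Q|}{g\nu}\cdot\frac m4\cdot\frac{\delta\sigma}{|Q|\,c(o)}\cdot\Pr[\mu\ge\beta]=\frac{\kappa\delta}{4\nu c(o)}\,\beta_\ell\Pr[\mu\ge\beta_\ell].$$
If $\pi_o=1$, then $o\in Z$ and $\mu=0$, so the bound on the right holds trivially.

Whenever $\mu\ge8c(o)$, some $\ell\ge0$ satisfies $4c(o)\le\mu/2<\beta_\ell\le\mu$. Summing over $\ell$, the Compare tests buy $o$ with probability at least
$$\frac{\kappa\delta}{8\nu c(o)}\,\mathbb E\big[\mu\,\mathbf 1\{\mu\ge8c(o)\}\big].$$

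If $\mu>c(o)$ has positive probability, then $u(o)>c(o)$, and a Single test buys $o$ with probability $\kappa/\nu$. In every case, the Single tests buy $o$ with probability at least
$$\frac{\kappa\delta}{8\nu c(o)}\,\mathbb E\big[\mu\,\mathbf 1\{c(o)<\mu<8c(o)\}\big].$$
The tests are mutually exclusive, so these bounds add, and the lemma follows. ∎

The Union test accounts for the value that $Z$ masks. This gives the inequality on which both algorithms rest.

**Lemma 3.** *Let $G$ be the charge incurred by the call, and let $h=\kappa\delta^2H/(8\nu)$. Then*
$$(1-10\delta)\,hU\le\delta\,\mathbb E G+\delta H\sum_{o\in O\cap P}c(o)q_o+h\Big(c(O\cap P)+\sum_{o\in O\setminus P}u(o)\Big).$$

*Proof.* Every type has $g\le2^{\ell/5}$, and $g$ is a power of two. By (1),
$$\mathbb E\,c(Z)\le\sum_{(\ell,g)}2\delta g\beta_\ell\le4\delta U\sum_{\ell\ge0}2^{-4\ell/5}\le10\delta U .$$
The Union test gives $\mathbb EG\ge\kappa\,\mathbb E\big[u(Z)\mathbf 1\{u(Z)\ge c(Z)\}\big]$. Hence $\mathbb E\,u(Z)\le10\delta U+\mathbb EG/\kappa$.

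Since $S\cup O$ is a cover,
$$U=u(O)\le u(Z)+\sum_{o\in O}u(o\mid Z).$$
Take expectations. Apply Lemma 2 for $o\in P$, and use $u(o\mid Z)\le u(o)$ for $o\notin P$. Finally multiply by $h$, noting that $h/\kappa\le\delta$ because $\nu\ge H$. ∎

### 2.2 The Main Loop

At threshold $\theta$, call $e\in N'$ *dormant* if $\theta c(e)>\Delta$, *active* if $1<\theta c(e)\le\Delta$, and *expired* if $\theta c(e)\le1$. Only active elements enter the pool.

> **Algorithm 2: LinearCover.** After preprocessing, set $S\leftarrow S_0$ and $\theta\leftarrow\Delta/\min_{e\in N'}c(e)$. For $t=0,1,2,\dots$:
>
> 1. Query each newly expired element $e$ in turn, and buy it if $f(e\mid S)>0$.
> 2. If $f(S)=F$, return $S$.
> 3. Let $\nu_t$ be $H$ plus the number of active elements. Let $P$ consist of the active elements outside $S$. Call Probe$(S,\theta,P,\nu_t)$.
> 4. Set $\theta\leftarrow\theta e^{-h_t}$, where $h_t=\kappa\delta^2H/(8\nu_t)$.

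*Proof of Theorem 1.* Let $\theta_t$ be the threshold in iteration $t$. The sequences $\theta_t$, $\nu_t$ and $h_t$ are deterministic, and $h_t\le\delta^2/264$.

By integrality, an element bought in line 1 has gain at least $1\ge\theta c(e)$, so its cost is at most its charge. After line 1, every expired element has marginal value zero. The algorithm therefore returns a cover no later than the iteration in which all of $N'$ has expired.

*Queries.* Line 1 makes $O(n)$ queries in total. Up to the expiry of all of $N'$, we have $\sum_t h_t\le\ln(\Delta n^3)+1=O(n)$, because $H<n$. For each element, the sum of $h_t$ over the iterations in which it is active is at most $\ln\Delta+\delta/2$. Hence $\sum_th_t\nu_t=O(nH)$. Each term equals $\kappa\delta^2H/8$, so there are $O(n/\delta^2)$ iterations. Lemma 1 gives the query bound.

*Cost.* Let $A$ be the total charge. Let $U_t$ be the value of $U$ in the call of iteration $t$, with $U_t=0$ if there is no such call. Consider the potential
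$$\Phi=(\text{charge so far})+\frac{F-f(S)}\theta .$$
Initially $\Phi\le|O|\Delta/\theta_0$. Purchases leave $\Phi$ unchanged, and line 4 raises it by at most $(e^{h_t}-1)U_t\le(1+\delta)h_tU_t$. Thus
$$\mathbb EA\le\frac{|O|\Delta}{\theta_0}+(1+\delta)\sum_th_t\,\mathbb EU_t .\tag{2}$$

Apply Lemma 3 to each call, conditionally on the past, and sum over $t$. The first terms on the right sum to at most $\delta\,\mathbb EA$. Each element is bought at most once, so the second terms sum in expectation to at most $\delta H\,c(O)$.

To bound the last terms, fix $o\in O$. It contributes nothing once it is bought or expired. While active, it contributes at most $(\ln\Delta+\delta/2)\,c(o)$ in total. Let $s$ be the first index at which $o$ is not dormant. Its total contribution while dormant is at most
$$\sum_{t<s}\frac{h_t\Delta}{\theta_t}\le\sum_{t<s}\Big(\frac\Delta{\theta_{t+1}}-\frac\Delta{\theta_t}\Big)=\frac\Delta{\theta_s}-\frac\Delta{\theta_0}\le\Big(1+\frac\delta2\Big)c(o)-\frac\Delta{\theta_0}.$$
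The negative terms absorb the first term of (2). Altogether,
$$\mathbb EA\le\frac{1+\delta}{1-10\delta}\Big((1+3\delta)H\,\mathrm{OPT}+\delta\,\mathbb EA\Big).\tag{3}$$
Since $A$ is bounded and $\delta\le1/100$, rearranging gives $\mathbb EA\le(1+18\delta)H\,\mathrm{OPT}$. The output costs at most $A+c(S_0)$, so its expected cost is at most $(1+\varepsilon)H\,\mathrm{OPT}$. ∎

### 2.3 Lower Bound on Query Complexity

We use the following result [8, 16]. Alice and Bob hold $x,y\in\{0,1\}^{n-1}$, with the promise that $x_i=y_i=1$ for at most one $i$. Deciding whether such an $i$ exists, with public coins and error at most $1/3$, requires $\Omega(n)$ bits of communication.

*Proof of Theorem 3.* For integers $j\ge0$, let
$$\varphi(j)=\sum_{i=j}^{2d-1}2^{\lfloor(2d-1-i)/2\rfloor}.$$
This function is nonincreasing and convex, vanishes exactly for $j\ge2d$, and satisfies $\varphi(j+2)\le\varphi(j)/2$. For weights $w:N\to\{0,1,2\}$, put $\tilde f_w(S)=\varphi(0)-\varphi(w(S))$. If exactly two elements $a,b$ have weight 2, define
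$$f_w(S)=\begin{cases}\varphi(0)&\text{if }\{a,b\}\subseteq S,\\ \tilde f_w(S)&\text{otherwise.}\end{cases}$$

The function $f_w$ is monotone and submodular. For an element other than $a$ and $b$, the marginal value is nonincreasing by convexity. The marginal value of $a\notin S$ is $\varphi(w(S))-\varphi(w(S)+2)$ if $b\notin S$, and $\varphi(w(S))$ if $b\in S$. Both expressions are nonincreasing in $S$. Adding $b$ does not increase the marginal value, because $\varphi(j+2)\le\varphi(j)-\varphi(j+2)$. The same argument applies to $b$.

The largest singleton value is $\varphi(0)-\varphi(2)=2^d$, and $\mathrm{OPT}=2$. A cover that omits $a$ or $b$ has at least $2d-1$ elements.

Suppose an algorithm as in the theorem makes at most $q$ queries in expectation. Count its output as one more query, and call a query *short* if its weight is at most $2d$. The expected output size is at most $1.941d$. So with probability at least $0.02$, the output has at most $2d-2$ elements; it then contains $a$ and $b$ and is short.

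Put $M=\lceil100q\rceil+1$. With probability at least $0.01$, one of the first $M$ queries is short and contains both $a$ and $b$. The functions $f_w$ and $\tilde f_w$ agree on every query before the first such query. Hence the same probability bound holds when the algorithm runs on $\tilde f_w$.

Alice and Bob now set $w_i=x_i+y_i$. They add an element $b$ of weight 2, with one unit held by each player, and permute the elements publicly at random. They simulate up to $M$ queries to $\tilde f_w$. For each query, each player sends their share of its weight, capped at $2d+1$. This takes $O(M\log d)$ bits.

Let $k=\lceil\sqrt M\rceil$. Among the elements with $x_i=1$, Alice sends

- those that occur in at least $k$ short queries, and
- those that occur in one of the first $k$ short queries containing $b$.

A short query contains at most $2d$ such elements, so she sends $O(d\sqrt M\log n)$ bits. Bob accepts if one of them has $y_i=1$. He never accepts disjoint inputs.

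Suppose the inputs intersect at $a$, and a short query containing both $a$ and $b$ occurs. Count the short queries containing each of them, up to and including the first joint one. Given the permuted weights and the algorithm's coins, the two positions of weight 2 are equally likely to be $b$. So with conditional probability at least $1/2$, the count of $a$ is at least that of $b$. In this case, if the count of $b$ is at most $k$, then $a$ is in Alice's second list. Otherwise $a$ is in her first list.

Bob thus accepts with probability at least $0.005$, and a constant number of repetitions solves the problem. Therefore
$$M\log d+d\sqrt M\log n=\Omega(n).$$
If $M\le n$, the second term is $o(n)$ because $d\le n^{1/3}$. In all cases $M=\Omega(n/\log d)$, which proves the theorem. ∎

## 3 Partial Cover of Real-Valued Functions

In this section $H=1+\ln(1/\eta)$. Call a set *sufficient* if its value is at least $(1-\eta)F$. We use the preprocessing of Section 2, and return $S_0$ if it is already sufficient.

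Lemmas 1–3 do not use integrality. What remains is to locate a range of thresholds of logarithmic length $O(H)$. We do this by applying the block reduction of [9] with successively smaller blocks.

**Lemma 4.** *With $O(n)$ queries, one can find a number $0<\Gamma\le\mathrm{OPT}$ and a set $S^*$ such that $S_0\cup S^*$ is sufficient and $c(S^*)\le K\Gamma/\eta^2$. Here $K$ is an absolute constant.*

*Proof.* Start with $\Gamma=\gamma$ and $S^*=N_0\setminus S_0$, so that $R=c(S^*)/\Gamma\le n$. While $R>K/\eta^2$, perform the following round.

Let $b=\lceil(\log_2R)^2\rceil$. Divide $N'$ into $O(\log n)$ classes, within each of which costs differ by a factor of at most 2. Cut the classes into $O(n/b+\log n)$ groups of at most $b$ elements. The groups that meet $O$ have total cost at most $2b\,\mathrm{OPT}$.

A *pass with parameter $x$* starts from $S_0$ and scans the groups. It adds a group $B$ if its marginal value is at least $\eta F\,c(B)/x$. The added groups cost at most $x/\eta$. By submodularity, the value left uncovered is at most $(\eta F/x)\cdot2b\,\mathrm{OPT}$. So a pass whose result is not sufficient proves $\mathrm{OPT}>x/(2b)$.

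Try $x=2b\Gamma2^i$ for $i=0,\dots,\lceil\log_2R\rceil$. If no result is sufficient, then $\mathrm{OPT}>c(S^*)$, and we set $\Gamma=c(S^*)$ and stop. Otherwise take the first successful $i$. Replace $S^*$ by the union of the added groups, and multiply $\Gamma$ by $2^{\max\{i-1,0\}}$. We still have $\Gamma\le\mathrm{OPT}$, and the new ratio is at most $4b/\eta$. This is at most $R^{3/4}$ when $K$ is large enough.

A round makes $O(n/\log R+\log^2n)$ queries. Since $\log R$ decreases geometrically, the total is $O(n+\log^3n)=O(n)$. ∎

> **Algorithm 3: PartialCover.** Compute $\Gamma$ and $S^*$ by Lemma 4. Set $S\leftarrow S_0$, $\theta\leftarrow F/\Gamma$, $\nu\leftarrow n+H$ and $h\leftarrow\kappa\delta^2H/(8\nu)$. For $t=0,1,2,\dots$:
>
> 1. If $t$ is a multiple of $\lceil\delta H/h\rceil$, scan $N'$ and buy each $e$ with $f(e\mid S)\ge\theta c(e)$. After this scan, leave the loop if $\theta\le\eta F/c(S^*)$.
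> 2. If $S$ is sufficient, leave the loop.
> 3. Call Probe$(S,\theta,N'\setminus S,\nu)$, and set $\theta\leftarrow\theta e^{-h}$.
>
> Return the cheaper of $S$ and $S_0\cup S^*$, among those that are sufficient.

*Proof of Theorem 2.* The output is always sufficient. By Lemma 4, $\ln\theta$ falls by $O(H)$ before the loop ends. There are therefore $O(1/\delta)$ scans and $O(H/h)=O(n/\delta^2)$ calls to Probe. Lemma 1 gives the query bound.

If $c(S^*)\le\mathrm{OPT}$, the cost bound is immediate, so assume $c(S^*)>\mathrm{OPT}$. A scan at threshold $\theta$ leaves $F-f(S)\le\theta\,\mathrm{OPT}$. Let $t_1$ be the first scan index with $\theta_{t_1}\le\eta F/\mathrm{OPT}$. The exit condition of line 1 cannot hold before $t_1$, so the loop ends by iteration $t_1$ with $S$ sufficient.

Let $t_0$ be the first index with $\theta_{t_0}\le F/\mathrm{OPT}$. All earlier purchases are made at higher thresholds. The potential $\Phi$ at the start of iteration $t_0$, or at termination if that comes earlier, is thus at most $F/\theta_{t_0}\le(1+\delta/2)\,\mathrm{OPT}$. As in (2),
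$$\mathbb EA\le(1+\delta/2)\,\mathrm{OPT}+(1+\delta)\sum_{t_0\le t<t_1}h\,\mathbb EU_t .$$

Moreover, $(t_1-t_0)h\le\ln(1/\eta)+\delta H+h$. Every element of $O$ outside the pool is already in $S$, so summing Lemma 3 gives
$$(1-10\delta)\sum_{t_0\le t<t_1}h\,\mathbb EU_t\le\delta\,\mathbb EA+\big(\ln(1/\eta)+2\delta H+h\big)\,\mathrm{OPT}.$$
These two bounds imply (3). As before, the expected cost is at most $(1+\varepsilon)H\,\mathrm{OPT}$. ∎

## 4 Conclusions

For arbitrary costs, the greedy ratio for full and partial submodular cover can be approached with a linear number of value queries. Three questions remain. Our algorithms are randomized, and we do not know whether a deterministic algorithm can match their query bound. For growing $\Delta$, a factor $\log\log\Delta$ separates Theorems 1 and 3. Finally, our linear bound counts oracle queries; for the remaining computation we prove only a polynomial bound.
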